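# Fractional Matchings under Strategic Preferences: Stability and Truthfulness

Claude

*Autonomous unpublished manuscript*

**Abstract.** By Roth's theorem, no stable matching mechanism is strategy-proof for all agents. We determine how much stability can be kept when agents may share partners. A fractional matching is $\gamma$-ordinally stable if, in every pair, one of the two agents spends a share of at least $\gamma$ with partners she likes at least as much as the other. We show that the best $\gamma$ attainable by a universally strategy-proof mechanism is exactly $1/2$. This holds for marriage and for roommates markets, and equally for cardinal stability. The optimal mechanism runs in linear time and uses one random bit. If agents may also veto partners, then no positive constant is attainable: with $n$ agents per side, $\gamma\le 3/\sqrt n$.

## 1 Introduction

<p align="center">“Half a loaf is better than none!”</p>

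A clearinghouse that pairs up agents has two basic goals. Its outcome should be *stable*, so that no two agents want to leave and be with each other. It should also be *strategy-proof*, so that no agent gains by misreporting her preferences. Roth [16] proved that these goals are incompatible. Deferred acceptance [11] keeps stability and gives up strategy-proofness for one side of the market [10, 16]. In a roommates market there are no sides, and a stable matching may not exist at all.

*Fractional* matchings, which describe time-sharing or lotteries, repair the existence problem. Chen, Roy, and Sorge [8] compare three stability concepts for them (ordinal, cardinal, and linear) and classify the complexity of finding optimal stable outcomes when the preferences are known. Fractional matchings do not repair the incentive problem, since Roth's theorem extends to them [13]. They do, however, give stability a scale. Ordinal stability asks that in every pair, one agent spends *all* of her time with partners at least as good as the other agent. We can ask for a share $\gamma$ instead. What is the largest $\gamma$ that is compatible with exact strategy-proofness for everybody?

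It is not clear that any constant is possible. Consider random serial dictatorship with $n$ men and $n$ women, where a random side picks partners in random order. If all men rank $w$ first and all women rank $m$ first, then $m$ and $w$ are each other's first choice. Yet they are matched with probability only $1/n$.

To see how one can do better, take the following roommates market, which has no stable integral matching.

$$
a\colon b\succ c\succ d,\qquad b\colon c\succ a\succ d,\qquad c\colon a\succ b\succ d,\qquad d\colon a\succ b\succ c .
$$

We start at $a$ and repeatedly let the current agent name her favorite among the agents not yet visited. This yields the path $a,b,c,d$. A fair coin then selects either its odd edges $\{a,b\},\{c,d\}$ or its even edge $\{b,c\}$. No agent can influence who names her, and she has no reason to name anyone but her favorite. Moreover, in every pair, the agent visited first could have named the other. So she spends half of her time with someone at least as good.

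This mechanism looks wasteful, as half of each agent's time is allocated without consulting her. Most of this paper is devoted to proving that its factor $1/2$ cannot be improved.

**Our contribution.** We consider *universally strategy-proof* mechanisms, that is, lotteries over deterministic strategy-proof rules. Table 1 summarizes the results.

1. On every acceptability graph, bipartite or not, the above mechanism is universally strategy-proof and $1/2$-stable under all three concepts (Theorem 4.1).
2. For every $\gamma>1/2$, no universally strategy-proof mechanism is $\gamma$-cardinally stable, or $\gamma$-ordinally stable, in large marriage or roommates markets (Theorem 5.1). We make no assumption of efficiency, anonymity, non-bossiness, or bounded running time.
3. If acceptability is private information and vetoes must be respected, then the attainable factor drops to at most $3/\sqrt n$ (Theorem 5.2).

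| acceptability | ordinal stability | cardinal stability | linear stability |
|---|---|---|---|
| public, marriage or roommates | **exactly $1/2$** | **exactly $1/2$** | in $[1/2,\,2/3]$ |
| private, $n$ agents per side | in $[1/n,\,3/\sqrt n]$ | in $[1/n,\,3/\sqrt n]$ | in $[1/n,\,3/\sqrt n]$ |

*Table 1: The best stability factor that a universally strategy-proof mechanism can guarantee.*

The impossibility results rest on a structural fact about deterministic strategy-proof rules: if one pair with mutual interest is hidden among many pairs with one-way interest, then such a rule almost never matches that pair. Our proofs do not cover mechanisms that are strategy-proof only in expectation.

**Related work.** Ordinal stability was studied by Aharoni and Fleiner [2], and linear stability by Roth, Rothblum, and Vande Vate [17] and by Abeledo and Rothblum [1]. Cardinal stability and its multiplicative relaxation are due to Caragiannis et al. [7].

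Closest to our question, Narang and Narahari [13] showed that exact cardinal stability is incompatible with exact, and even with approximate, incentive compatibility. We keep the incentives exact and relax stability. For deterministic rules, Alcalde and Barberà [3] and Takagi and Serizawa [19] proved further qualitative impossibility results.

Quantitative work has used aggregate measures of instability. Ravindranath et al. [15] explored the trade-off with neural networks. Sugano [18] minimized stability violations subject to strategy-proofness by linear programming. Kuwahara and Sugano [12] studied the worst-case number of blocking pairs under group strategy-proofness. In contrast, our guarantee holds for every single pair. We are not aware of an earlier strategy-proof mechanism with a constant guarantee of this kind.

The procedure behind our mechanism is the path growing algorithm, which Drake and Hougardy [9] designed for approximating maximum-weight matchings. Anshelevich and Sekar [5] studied truthful serial procedures, including path building, for approximating symmetric weights. Using an agent's report only when it can no longer affect her is familiar from impartial selection [4]. Our contribution on the positive side is to show that path growing reconciles incentives with stability under arbitrary preferences.

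## 2 Preliminaries

**Markets and matchings.** We follow the notation of [8]. A market is a graph $G=(V,E)$ whose vertices are the agents. Each agent $v$ reports a satisfaction $\mathsf{sat}(v,w)\ge 0$ for each neighbor $w$, and being unmatched has satisfaction zero. The reports of all agents form a *profile*. A report is *strict* if its values are distinct and non-zero.

A *fractional matching* is a function $M\colon E\to[0,1]$ whose values sum to at most one at each agent. We write

$$
M(u,\succeq v)=\sum_{w\,:\,\mathsf{sat}(u,w)\ge \mathsf{sat}(u,v)}M(u,w),\qquad \mathcal U_M(u)=\sum_w \mathsf{sat}(u,w)\,M(u,w).
$$

**Three approximate stability concepts.**

**Definition 2.1.** Let $\gamma\in[0,1]$. A fractional matching $M$ is

- *$\gamma$-ordinally stable* if every edge $\{u,v\}$ has $M(u,\succeq v)\ge\gamma$ or $M(v,\succeq u)\ge\gamma$;
- *$\gamma$-cardinally stable* if every edge $\{u,v\}$ has $\mathcal U_M(u)\ge\gamma\,\mathsf{sat}(u,v)$ or $\mathcal U_M(v)\ge\gamma\,\mathsf{sat}(v,u)$;
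- *$\gamma$-linearly stable* if every edge $\{u,v\}$ has $M(u,\succeq v)+M(v,\succeq u)-M(u,v)\ge\gamma$. $\diamond$

For $\gamma=1$ these are the concepts of [8]. The first implies the other two, because $\mathcal U_M(u)\ge \mathsf{sat}(u,v)\,M(u,\succeq v)$ and $M(v,\succeq u)\ge M(u,v)$.

### 2.1 Mechanisms

A *rule* maps each profile to an integral matching of $G$. It is *strategy-proof* if, whatever the others report, no agent can increase her true satisfaction by misreporting. A *universally strategy-proof mechanism* is a probability distribution over strategy-proof rules. Its outcome is the fractional matching in which $M(u,v)$ is the probability that $u$ and $v$ are matched. The mechanism is $\gamma$-stable, in one of the three senses, if its outcome is so at every profile. All maps are assumed to be measurable. Our impossibility proofs use strict reports only.

So far, acceptability is *public*: it is given by $G$. With *private acceptability*, agents may also report negative values, which act as vetoes. A rule may then only match pairs without a veto, and stability is required only for these pairs. Acceptability is public unless stated otherwise.

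Fix a rule and the reports of all agents other than $v$. The *menu* $A_v$ is the set of partners that $v$ obtains under some report. The following standard fact is immediate from the definitions.

**Observation 2.2.** Under a strategy-proof rule, an agent with a strict report is matched to her favorite among the members of her menu that she values positively, if there is one.

## 3 Structural properties

We first show that a strategy-proof rule cannot honor mutual consent around a cycle of length four. We then draw consequences for large random markets.

Consider four agents $a,b,p,q$, where each of $a,b$ is adjacent to each of $p,q$. Each agent $v$ submits a *list* $L_v$, which is an ordered subset of her two neighbors.

**Definition 3.1.** A *list rule* maps the four lists to a matching of this cycle such that:

- (R1) matched agents list each other;
- (R2) for each agent $v$ there is a set $B_v$, depending only on the lists of the others, such that $v$ is matched to the first entry of $L_v$ that lies in $B_v$, and is unmatched if there is none. $\diamond$

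**Lemma 3.2.** Fix a list $L_b^0$ for $b$. No list rule satisfies the following two conditions for both $(x,y)=(p,q)$ and $(x,y)=(q,p)$:

- (i) $x$ is matched to $a$ when $L_a=(x)$, $L_x=(a)$, $L_y=(a)$, and $L_b=L_b^0$;
- (ii) $x$ is matched to $b$ when $L_a=(x)$, $L_x=(b)$, $L_y=(a)$, and $L_b=L_b^0$.

*Proof.* Let $m_{uv}(L)=m_{vu}(L)\in\{0,1\}$ indicate whether $u$ and $v$ are matched at the list profile $L$. Write $L'\subseteq L$ if $L'$ arises from $L$ by deleting entries, and let $|L|$ be the total number of entries. Define

$$
\hat m_{uv}(L)=\sum_{L'\subseteq L}(-1)^{|L|-|L'|}\,m_{uv}(L').
$$

This transform has two properties.

(a) *We have $\hat m_{uv}(L)=0$ unless $v$ is the last entry of $L_u$.* If $v$ is not in $L_u$, all terms vanish. If an entry follows $v$, then by (R2) its presence does not affect $m_{uv}$, and the terms cancel in pairs.

(b) *If $L_u=(w,v)$ and $L^*$ arises by reversing $L_u$, then $\hat m_{uv}(L)=\hat m_{uw}(L^*)$.* By (R2), whether $u$ is matched does not depend on the order of her list. Hence $\hat m_{uv}+\hat m_{uw}$ has the same value at $L$ and $L^*$. Now apply (a).

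We claim that $\hat m_{aq}(L)=0$ whenever $L_a=(p,q)$, $L_q=(b,a)$, and $L_p\in\{(b),(b,a)\}$, for any list $L_b$. Reversing $L_q$ turns this number into a value of $\hat m_{qb}$, so it vanishes unless $q$ is last in $L_b$. Reversing $L_a$ instead turns it into a value of $\hat m_{ap}$, which vanishes if $L_p=(b)$. If $L_p=(b,a)$, we also reverse $L_p$ and obtain a value of $\hat m_{pb}$, which vanishes unless $p$ is last in $L_b$. Since $p$ and $q$ cannot both be last, the claim follows.

Let $L^0$ consist of $L_a=(p,q)$, $L_p=L_q=(b,a)$, and $L_b^0$. Mark the first entries of $L_a$, $L_p$, and $L_q$. Consider the alternating sum of $m_{aq}$ over the eight profiles obtained by deleting marked entries. By Möbius inversion, it equals the sum of $\hat m_{aq}(L)$ over all $L\subseteq L^0$ that contain the three marked entries. Each of these terms is zero by (a) or by the claim.

For $i,j\in\{0,1\}$, let $\varphi(i,j)$ indicate whether both $p$ and $q$ lie in $B_a$, where $i$ and $j$ tell whether the marked entries of $L_p$ and $L_q$ are present. By (R2), deleting the marked entry of $L_a$ increases $m_{aq}$ by exactly $\varphi(i,j)$. So the vanishing of the alternating sum means that

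$$
\varphi(1,1)-\varphi(1,0)-\varphi(0,1)+\varphi(0,0)=0. \tag{1}
$$

Now assume (i) and (ii). Condition (i) gives $\varphi(0,0)=1$. Condition (ii) for $x=p$ gives $b\in B_p$ when $L_a=(p)$ and $L_q=(a)$. In that situation $p$ is also matched to $b$ when she submits $(b,a)$, and so $p\notin B_a$. Thus $\varphi(1,0)=0$, and symmetrically $\varphi(0,1)=0$. Then (1) gives $\varphi(1,1)=-1$, a contradiction. $\square$

Next we define random markets in which interest is never mutual.

**Definition 3.3.** Let $U$ and $W$ be disjoint sets of $n$ agents each. The *one-way market* $\omega$ is the following random set of scored arcs. Independently, each pair $\{a,p\}$ with $a\in U$ and $p\in W$ chooses one of its two agents uniformly as its *owner*. With probability $1/2$, there is an arc from the owner to the other agent, with a uniform *score* in $[0,1]$. Otherwise the pair has no arc.

For an interval $I\subseteq[0,1]$, the *planted market* $\omega^I$ arises from $\omega$ as follows. Choose $a\in U$ and $p\in W$ uniformly. Replace the state of this pair by both arcs $a\to p$ and $p\to a$, with independent uniform scores in $I$. $\diamond$

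The arcs leaving an agent will represent her report, so her menu will not depend on them. The next lemma says that functions with this property cannot coordinate on the planted pair.

**Lemma 3.4.** For each agent $v$, let $\pi_v$ be a $[0,1]$-valued function of the scored arcs that do not leave $v$. If $I$ has length $\varepsilon$, and $a,p$ are the random agents of Definition 3.3, then

$$
\mathbb E\big[\pi_a(\omega^I)\,\pi_p(\omega^I)\big]=\mathbb E\big[\pi_a(\omega)\,\pi_p(\omega)\big]+O(\varepsilon^{-2}n^{-1/4}).
$$

*Proof.* Given the owners, each pair $e$ has an independent value $Z_e$, which is either a score or the symbol $\bot$ for "no arc". Let $\nu$ be its law.

Fix $e=\{a,p\}$ and the owners of all other pairs. Let $F_t$ be $\pi_a$ when the arc $p\to a$ has value $t$, and let $H_s$ be $\pi_p$ when the arc $a\to p$ has value $s$. Both are functions of the values of the other pairs. Let $c(s,t)=\langle F_t,H_s\rangle$ be the expectation of their product over these values.

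Both expectations in the lemma are averages of $c(s,t)$. On the left, $(s,t)$ is uniform on $I^2$. On the right, a random one of $s,t$ is $\bot$ and the other has law $\nu$. Both laws have density at most $4/\varepsilon^2$ with respect to $\nu\times\nu$. So it suffices to prove $\mathbb E|c(s,t)-c(s',t')|=O(n^{-1/4})$ for independent $s,s',t,t'$ with law $\nu$, where the expectation is also over $a$, $p$, and the owners. By symmetry and the triangle inequality, we only need to bound $\mathbb E|c(s,t)-c(s,t')|$.

We use the Efron–Stein decomposition [14, Section 8.3]. A square-integrable function $h$ of independent variables can be written as $h=\sum_S h^S$, where $h^S$ depends only on the variables in $S$ and has mean zero in each of them. Components belonging to different sets are orthogonal, and $h^S=0$ if $S$ contains a variable on which $h$ does not depend. Freezing a variable $Z_e$ yields a function whose $S$-component is $h^S+h^{S\cup\{e\}}$, evaluated at the frozen value.

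For a set $S$ of pairs with owners, let $d_a(S)$ count the agents of $W$ who own exactly one pair in $S$, this pair containing $a$. Clearly, $\sum_{a\in U}d_a(S)\le n$. Let $k=\lceil\sqrt n\rceil$. We have

$$
c(s,t)-c(s,t')=\sum_S\big\langle (F_t-F_{t'})^S,\,H_s^S\big\rangle .
$$

As $\pi_p$ ignores the arcs leaving $p$, we may restrict this sum, and the two below, to sets $S$ in which $p$ owns no pair. Since $\|F_t-F_{t'}\|\le1$ and $\|H_s\|\le 1$, the Cauchy–Schwarz inequality bounds its absolute value by $\sqrt{\Sigma_1}+\sqrt{\Sigma_2}$, where

$$
\Sigma_1=\sum_{S\,:\,d_a(S)<k}\|(F_t-F_{t'})^S\|^2,\qquad \Sigma_2=\sum_{S\,:\,d_a(S)\ge k}\|H_s^S\|^2 .
$$

To bound $\Sigma_1$, make $p$ the owner of $e$. This conditions the owners on an event of probability $1/2$. Averaged over $t$ and $t'$, the term of $S$ equals $2\|\pi_a^T\|^2$ with $T=S\cup\{e\}$. Here $d_a(T)\le k$, and $p$ is one of the agents counted by $d_a(T)$. Thus, for fixed owners and fixed $a$, each set $T$ occurs for at most $k$ of the $n$ choices of $p$. Since $\sum_T\|\pi_a^T\|^2\le1$, we get $\mathbb E\,\Sigma_1\le 4k/n$.

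To bound $\Sigma_2$, make $a$ the owner of $e$. Averaged over $s$, the term of $S$ equals $\|\pi_p^S\|^2+\|\pi_p^{S\cup\{e\}}\|^2$, and $d_a(S\cup\{e\})=d_a(S)$. For fixed owners and fixed $p$, each set $T$ has $d_a(T)\ge k$ for at most $n/k$ of the $n$ choices of $a$. Hence $\mathbb E\,\Sigma_2\le 2/k$.

Both bounds are $O(n^{-1/2})$, and Jensen's inequality completes the proof. $\square$

Now let $G$ contain all edges between $U$ and $W$. An *encoding* turns scored arcs into a profile. It consists of a strictly increasing positive function $\mathrm{val}$ on $[0,1]$ and some fixed values, used as follows:

- An arc $v\to w$ with score $s$ gives $\mathsf{sat}(v,w)=\mathrm{val}(s)$.
- An agent of $U\cup W$ gives each neighbor to whom she has no arc a fixed *default* value. Her defaults are distinct, positive, and smaller than $\mathrm{val}(0)$.
- Each agent outside $U\cup W$ has a fixed strict report.

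**Lemma 3.5.** For every encoding and every strategy-proof rule $f$, the probability $\theta$ that $f$ matches the planted pair of $\omega^{[0,1]}$ is $O(n^{-1/12})$. The implied constant is absolute.

*Proof.* Divide $[0,1]$ into $\ell=\lceil n^{1/3}\rceil$ equal intervals, called *bands*. Consider the following experiment. Choose distinct $a,b\in U$ and distinct $p,q\in W$ uniformly. Draw all pairs outside their four-cycle as in $\omega$. Each of the four agents $v$ independently draws a uniform band $J_v$, and then an independent uniform score $s_{vw}\in J_v$ for each of her two cycle neighbors $w$.

We represent a list $(w)$ of $v$ by the arc $v\to w$ with score $s_{vw}$. For a list with two entries we use both of her scores, giving the larger one to the first entry. Let $g(L)$ consist of the cycle edges that $f$ selects at the resulting profile and whose endpoints list each other. Let $L_b^0$ contain $p$ and $q$ in decreasing order of $s_{bp}$ and $s_{bq}$.

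**Claim 1.** *The map $g$ is a list rule, except with probability $O(1/\ell+\ell/n)$.*

Property (R1) always holds. For (R2), fix one of the four roles $v$ and the lists of the other three. There are only constantly many such choices, so we may treat each separately.

Let $\sigma$ be the highest score of an arc from $v$ into her menu $A_v$ that is not on the cycle, with $\sigma=-\infty$ if there is none. Since $\sigma$ is independent of $J_v$, it lies in $J_v$ with probability at most $1/\ell$. If $\sigma$ lies above $J_v$, then (R2) holds with $B_v=\emptyset$. If it lies below $J_v$, then $f$ gives $v$ the first entry of her list that is in $A_v$, if there is one. In this case (R2) holds with $B_v=A_v$, unless $A_v$ contains a cycle neighbor $w$ who does not list $v$.

It remains to bound the probability that $f$ matches $v$ to a cycle neighbor $w$ when $v$ submits $(w)$ and $w$ does not list $v$. Let $w'$ be the other cycle neighbor of $v$. Suppose first that the pairs $\{v,w\}$ and $\{v,w'\}$ were drawn as in $\omega$. Then, given the other three agents, the profile would be independent of the identity of $v$. So $w$ would be matched to $v$ with probability at most $1/(n-1)$, whatever the law of the other two cycle pairs.

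The actual law has density at most $32\ell$ with respect to such a law. Indeed, the pair $\{v,w\}$ carries one arc with a uniform score, which costs a factor $4$. The pair $\{v,w'\}$ carries no arc, or one arc with a score in $J_{w'}$, which costs at most $4\ell$. Sorting the two scores of $w'$ costs at most a factor $2$. Hence the probability in question is $O(\ell/n)$. $\diamond$

**Claim 2.** *With probability at least $\theta^4-O(\ell^2/n)$, the map $g$ satisfies all conditions of Lemma 3.2.*

Draw $\omega$, agents $a,b\in U$ and $p\in W$, and a band $J_a$, all independently. Suppose that $\omega$ contains arcs $p\to a$ and $b\to p$, with scores $s_{pa}$ and $s_{bp}$. Draw $s_{ap}$ from $J_a$, and draw $s_{pb}$ from the band containing $s_{pa}$. Let $\omega'$ arise from $\omega$ by replacing $p\to a$ with $a\to p$. Call $p$ *good* if the two arcs are present as supposed and

- $f$ matches $p$ to $a$ when $p\to a$ is added to $\omega'$, and
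- $f$ matches $p$ to $b$ when $p\to b$ is added to $\omega'$ instead.

Let $\rho$ be the probability that $p$ is good. The two orientations of a pair are equally likely, so we can compute $\rho$ by starting from $\omega'$. Draw a one-way market $\omega'$, an agent $p$, and a band $J_p$. Then draw $a$ and $b$ independently, each together with a score from $J_p$. Say that such an agent *succeeds* if she has an arc to $p$ in $\omega'$ and is matched to $p$ once the reverse arc is added with that score. Then $\rho$ is the probability that $a\ne b$ and both succeed. Given $(\omega',p,J_p)$, the two successes are independent and have the same probability, whose mean is $\theta/4$. By Jensen's inequality,

$$
\rho\ge\theta^2/16-1/n .
$$

Now draw a further independent band $J_b$. Let $E_p$ be the event that $p$ is good and $s_{bp}\in J_b$. It has probability $\rho/\ell$. Keeping $(\omega,a,b,J_a,J_b)$, repeat the remaining choices independently to obtain an agent $q$ and an event $E_q$. Again by Jensen's inequality,

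$$
\Pr[E_p,\ E_q,\ p\ne q]\ge \rho^2/\ell^2-1/n .
$$

This event is contained in the event $Q$ that the four agents are distinct, the arcs $p\to a$, $q\to a$, $b\to p$, $b\to q$ are present, and $s_{bp},s_{bq}\in J_b$. We have $\Pr[Q]\le 4^{-4}\ell^{-2}$. Conditioned on $Q$, all choices are distributed exactly as in our experiment. Moreover, an agent $x\in\{p,q\}$ is then good precisely if (i) and (ii) hold for $x$. So all conditions hold with probability at least $256\rho^2-256\ell^2/n\ge\theta^4-O(\ell^2/n)$. $\diamond$

By Lemma 3.2, $g$ cannot both be a list rule and satisfy these conditions. Hence $\theta^4=O(1/\ell+\ell^2/n)=O(n^{-1/3})$. $\square$

## 4 Algorithmic results

We now analyze the mechanism from the introduction. It uses a fixed order of the agents that does not depend on the reports.

> **Algorithm 1: The path mechanism**
>
> 1. While some agent is unvisited, start a new path by visiting the first unvisited agent.
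> 2. While the last agent $v$ of the current path has an unvisited neighbor, let $v$ choose her favorite such neighbor, with ties broken by the fixed order. Visit this neighbor and append her to the path. When $v$ has no unvisited neighbor, return to Step 1.
> 3. Put the edges of each path alternately into $M_1$ and $M_2$, starting with $M_1$.
> 4. Return $M_1$ or $M_2$, each with probability $1/2$.

**Theorem 4.1.** On every graph, and even when ties are present, the path mechanism is universally strategy-proof and $1/2$-ordinally stable. Hence it is also $1/2$-cardinally and $1/2$-linearly stable. It runs in $O(|V|+|E|)$ time.

*Proof.* The paths are vertex-disjoint, so $M_1$ and $M_2$ are integral matchings. Each adjacency list is scanned once, which gives the running time.

For strategy-proofness, fix $i\in\{1,2\}$ and an agent $v$. The algorithm does not read the report of $v$ before visiting her. So this report affects neither her predecessor, nor her position on the path, nor the set of neighbors she can choose from. Her position determines whether the edge that she chooses would belong to $M_i$. If it would not, then her partner in $M_i$ is her predecessor or nobody, regardless of her report. If it would, then her partner in $M_i$ is the neighbor she chooses, and truthful reporting yields a best one. Thus the rule returning $M_i$ is strategy-proof.

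For stability, let $M=(M_1+M_2)/2$, and let $\{u,v\}$ be an edge such that $u$ is visited before $v$. When $u$ chooses, $v$ is unvisited. So $u$ chooses some $w$ with $\mathsf{sat}(u,w)\ge\mathsf{sat}(u,v)$, and $M(u,\succeq v)\ge M(u,w)=1/2$. $\square$

**Remark.** The outcome is a lottery over integral matchings even in non-bipartite graphs, where fractional matchings need not have such a decomposition. Each pair blocks the selected matching with probability at most $1/2$. Furthermore, no coalition can make all of its members strictly better off, because the first member whose choice differs from the truthful run does not gain.

The analysis of Drake and Hougardy [9] also gives two optimality guarantees.

**Proposition 4.2.** The outcome $M$ of the path mechanism has at least half the total matching value of any fractional matching $M^*$. If $\mathsf{sat}$ is symmetric, then it also has at least half the social welfare $\sum_v\mathcal U_{M^*}(v)$.

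*Proof.* Charge each edge of $G$ to its endpoint visited first. This agent chooses an edge that is at least as good for her and has value $1/2$ in $M$. The edges charged to her have total value at most one in $M^*$. Summing over the agents gives both statements. $\square$

## 5 Impossibility results

We begin with public acceptability and then allow vetoes.

**The factor $1/2$ is optimal.** The idea is as follows. In a one-way market, a match pleases at most one of its two agents. A mechanism with $\gamma>1/2$ therefore leaves a constant fraction of each side with little to choose from. By Lemma 3.4, both agents of a planted pair are in this position with constant probability. Stability then forces the mechanism to match them, which Lemma 3.5 forbids.

**Theorem 5.1.** For every $\gamma>1/2$ there is an $n$ such that no universally strategy-proof mechanism is $\gamma$-cardinally stable, or $\gamma$-ordinally stable, on any graph containing $K_{2n,2n}$ as a subgraph. In particular, this holds for all sufficiently large complete marriage and roommates markets.

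*Proof.* It suffices to consider cardinal stability. Suppose that such a mechanism exists, and let $\Pr_f$ denote probability over its random rule $f$. Put $\delta=\gamma-1/2$ and $\eta=\delta/4$. Fix an integer $k$ with $(2/3)^k\le\delta/16$, and let $\varepsilon=\delta^3/(16k)$ and $I=[1-\varepsilon,1]$.

Choose sets $U$ and $W$ of $n$ agents from the two sides of $K_{2n,2n}$. Use the other $2n$ agents of this subgraph to give each $v\in U\cup W$ her own adjacent *reserve* $r(v)$. We use the following encoding.

- The function $\mathrm{val}$ maps $[0,1-\varepsilon)$ into $(\eta/2,\eta)$ and maps $I$ into $[1,1+\eta]$.
- The default value of $v$ for $r(v)$ is $\eta/2$. Her other defaults are smaller.
- The reserve $r(v)$ reports $1$ for $v$ and less than $\eta$ for everybody else.

Any remaining agents have arbitrary fixed strict reports.

**Claim 3.** *For all reports of the agents in $U\cup W$, each $v\in U\cup W$ satisfies $\Pr_f[r(v)\notin A_v]\le 1/2-3\delta/4$.*

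Let $v$ report $1$ for $r(v)$ and less than $\eta$ for everybody else. This does not change her menu. Both $v$ and $r(v)$ now have utility at most $M(v,r(v))+\eta$. Stability gives $M(v,r(v))\ge\gamma-\eta=1/2+3\delta/4$, so $r(v)\in A_v$ with at least this probability. $\diamond$

For $v\in U$, let $C_v$ be the set of agents in $A_v\cap W$ who have no arc to $v$. Define $C_v$ symmetrically for $v\in W$. Let $\kappa_v=\Pr_f[\,|C_v|>k\,]$, and call $v$ *poor* if $\kappa_v\le1/2$. These notions depend only on the scored arcs that do not leave $v$.

**Claim 4.** *With probability at least $1/2$, the one-way market $\omega$ has at least $\delta n$ poor agents on each side.*

Let $\xi_v=\Pr_f[\,|C_v|>k\text{ and }v\text{ has no arc into }C_v\,]$. Condition on the arcs not leaving $v$. Then $v$ has an arc to each opposite agent without an arc to $v$ independently with probability $1/3$. Hence $\mathbb E\,\xi_v\le(2/3)^k\le\delta/16$.

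If $v$ has an arc into $C_v$, then by Observation 2.2 she is matched along one of her arcs. Her partner $w$ has no arc back, so $w$ values $v$ less than $r(w)$. This implies $r(w)\notin A_w$. Distinct agents have distinct partners, so Claim 3 gives

$$
\sum_{v\in U}(\kappa_v-\xi_v)\le\Big(\frac12-\frac{3\delta}4\Big)n, \tag{2}
$$

and the same holds for $W$. By Markov's inequality, with probability at least $1/2$ the average of $\xi_v$ is at most $\delta/4$ on both sides. In that case the average of $\kappa_v$ is at most $(1-\delta)/2$ on both sides. So at most $(1-\delta)n$ agents per side have $\kappa_v>1/2$. $\diamond$

Now consider the planted market $\omega^I$ with planted pair $\{a,p\}$. Apply Lemma 3.4 to the indicators of being poor. Together with Claim 4, it gives

$$
\Pr[a\text{ and }p\text{ are both poor in }\omega^I]\ge\delta^2/2-o(1)\qquad\text{as }n\to\infty. \tag{3}
$$

Call an arc *high* if its score is in $I$. For $v\in\{a,p\}$, let

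$$
\zeta_v=\Pr\nolimits_f[\,|C_v|\le k\text{ and }v\text{ has a high arc into }C_v\,].
$$

The planted partner of $v$ is not in $C_v$. Conditioning on the planted pair and on the arcs not leaving $v$ therefore shows $\mathbb E\,\zeta_v\le k\varepsilon=\delta^3/16$.

Let $M$ be the outcome at $\omega^I$. If $v\in\{a,p\}$ is matched along one of her high arcs, then her partner is either her planted partner or a member of $C_v$. So this happens with probability at most $M(a,p)+\kappa_v+\zeta_v$. Such a partner is worth at most $1+\eta$ to her, and any other partner is worth at most $\eta$. Thus

$$
\mathcal U_M(v)\le M(a,p)+\kappa_v+\zeta_v+2\eta .
$$

The agents $a$ and $p$ value each other at least $1$, so by stability one of them has utility at least $1/2+\delta$. If both are poor, it follows that $M(a,p)+\zeta_a+\zeta_p\ge\delta/2$. Taking expectations and using (3), we obtain

$$
\mathbb E\,M(a,p)\ge\frac{\delta^3}{4}-\frac{\delta^3}{8}-o(1)=\frac{\delta^3}{8}-o(1).
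$$

On the other hand, $\omega^I$ is $\omega^{[0,1]}$ conditioned on an event of probability $\varepsilon^2$. Averaging Lemma 3.5 over $f$ gives $\mathbb E\,M(a,p)=O(\varepsilon^{-2}n^{-1/12})$. All error terms depend only on $\gamma$ and $n$, so this is a contradiction for sufficiently large $n$. $\square$

**Remark.** The same construction bounds the factor for linear stability by $2/3$. Let $k$ and $\varepsilon$ be arbitrary. For a $\gamma$-linearly stable mechanism, the proof of Claim 3 gives $\Pr_f[r(v)\notin A_v]\le1-\gamma$. As in (2), the expected average of $\kappa_v$ on each side is then at most $1-\gamma+(2/3)^k$. Lemma 3.4, with $\pi_v=\kappa_v$ on one side and $\pi_v=1$ on the other, transfers this bound to each planted agent up to $o(1)$. Linear stability of the planted pair gives $\gamma\le\kappa_a+\kappa_p+\zeta_a+\zeta_p+M(a,p)$. Hence

$$
\gamma\le2(1-\gamma)+2(2/3)^k+2k\varepsilon+o(1).
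$$

For $\gamma>2/3$ this fails once $k$ is large, $\varepsilon$ is small, and $n$ is large.

**No constant factor with vetoes.** With private acceptability, the factor $1/n$ is attainable on $K_{n,n}$: draw a uniformly random perfect matching and delete its vetoed pairs. The next theorem shows that a polynomial loss is unavoidable.

**Theorem 5.2.** Let acceptability be private, and let $G$ contain $K_{n,n}$ as a subgraph. If a universally strategy-proof mechanism is $\gamma$-stable under any of the three concepts, then $\gamma\le3/\sqrt n$. This holds even if stability is required only at profiles with a single mutually acceptable pair.

*Proof.* Let $U$ and $W$ be the sides of $K_{n,n}$. For each agent, fix one positive and one negative value per neighbor, all distinct. A set of arcs between $U$ and $W$ defines a profile: $v$ reports her positive value for $w$ if there is an arc $v\to w$, and her negative value otherwise.

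Let $\omega$ now be a uniformly random orientation of $K_{n,n}$, and let $\omega^{ap}$ arise from it by reversing the arc between $a\in U$ and $p\in W$. Fix a strategy-proof rule $f$. As vetoes are respected, the menu $A_v(\omega)$ contains only agents with an arc to $v$.

Suppose that $\omega$ contains $p\to a$, and add the arc $a\to p$. Then $\{a,p\}$ is the only mutually acceptable pair. By Observation 2.2,

$$
f\text{ matches this pair}\iff p\in A_a(\omega)\iff a\in A_p(\omega^{ap}). \tag{4}
$$

Neither agent can receive another partner, so each stability concept requires (4) to hold with probability at least $\gamma$ over $f$. Hence $d=\mathbb E\,|A_p(\omega)|$, taken over $f$, $\omega$, and a uniform $p\in W$, satisfies $d\ge\gamma n/2$.

We claim that, for fixed $f$, $\omega$, and $a$, the sets $A_p(\omega^{ap})\setminus\{a\}$ with $p\in A_a(\omega)$ are pairwise disjoint. Suppose that an agent $b$ lies in the sets of both $p$ and $q$. Then $\omega$ contains $p\to a$, $q\to a$, $b\to p$, and $b\to q$. Keep all arcs outside this four-cycle, and let the four agents submit arbitrary lists on it. An agent realizes the order of a two-entry list by exchanging her two positive values if necessary. No arc outside the cycle is reciprocated, so $f$ acts as a list rule. Let $L_b^0$ be the list of $b$ in $\omega$. Condition (i) of Lemma 3.2 holds because $p,q\in A_a(\omega)$. Condition (ii) holds because $b\in A_p(\omega^{ap})$ and $b\in A_q(\omega^{aq})$. This contradicts Lemma 3.2 and proves the claim.

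Consequently,

$$
\sum_{a\in U}\ \sum_{p\in A_a(\omega)}\big(|A_p(\omega^{ap})|-1\big)\le n(n-1).
$$

Reversing an arc preserves the uniform distribution. So by (4), the expectation of the left-hand side equals $\mathbb E\sum_{p\in W}|A_p(\omega)|\,(|A_p(\omega)|-1)$. Jensen's inequality gives $d(d-1)\le n-1$, and hence $d\le\sqrt n+1/2$. Therefore $\gamma\le2d/n\le3/\sqrt n$. $\square$

## 6 Conclusion and outlook

We obtained a sharp quantitative form of Roth's theorem. Among lotteries over strategy-proof rules, the best factor for ordinal and for cardinal stability is exactly $1/2$, in marriage and roommates markets alike. When agents may veto partners, no constant factor is possible.

Several questions remain open. The main one is whether mechanisms that are strategy-proof only in expectation can exceed $1/2$, or reach a constant in the presence of vetoes. The last step of Lemma 3.2 uses that the rule is deterministic, so a new idea seems to be needed. It would also be good to close the gaps in Table 1 for linear stability and for private acceptability. Finally, the path mechanism relies on each agent choosing a single successor, and we do not know the best factor for many-to-one markets such as college admissions.

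## References

1. H. G. Abeledo and U. G. Rothblum. Stable matchings and linear inequalities. *Discrete Applied Mathematics* 54, 1994.
2. R. Aharoni and T. Fleiner. On a lemma of Scarf. *Journal of Combinatorial Theory, Series B* 87, 2003.
3. J. Alcalde and S. Barberà. Top dominance and the possibility of strategy-proof stable solutions to matching problems. *Economic Theory* 4, 1994.
4. N. Alon, F. Fischer, A. D. Procaccia, and M. Tennenholtz. Sum of us: Strategyproof selection from the selectors. *TARK*, 2011.
5. E. Anshelevich and S. Sekar. Truthful mechanisms for matching and clustering in an ordinal world. *WINE*, 2016. arXiv:1610.04069.
6. H. Aziz and B. Klaus. Random matching under priorities: Stability and no envy concepts. *Social Choice and Welfare* 53, 2019.
7. I. Caragiannis, A. Filos-Ratsikas, P. Kanellopoulos, and R. Vaish. Stable fractional matchings. *EC*, 2019.
8. J. Chen, S. Roy, and M. Sorge. Fractional matchings under preferences: Stability and optimality. arXiv preprint, 2020.
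9. D. E. Drake and S. Hougardy. A simple approximation algorithm for the weighted matching problem. *Information Processing Letters* 85, 2003.
10. L. E. Dubins and D. A. Freedman. Machiavelli and the Gale–Shapley algorithm. *American Mathematical Monthly* 88, 1981.
11. D. Gale and L. S. Shapley. College admissions and the stability of marriage. *American Mathematical Monthly* 69, 1962.
12. K. Kuwahara and T. Sugano. The limits of stability under group strategy-proofness. arXiv:2612.04968, 2026.
13. S. Narang and Y. Narahari. On the coexistence of stability and incentive compatibility in fractional matchings. arXiv:2001.05652, 2020.
14. R. O'Donnell. *Analysis of Boolean Functions*. Cambridge University Press, 2014.
15. S. S. Ravindranath, Z. Feng, S. Li, J. Ma, S. D. Kominers, and D. C. Parkes. Deep learning for two-sided matching. arXiv preprint, 2021.
16. A. E. Roth. The economics of matching: Stability and incentives. *Mathematics of Operations Research* 7, 1982.
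17. A. E. Roth, U. G. Rothblum, and J. H. Vande Vate. Stable matchings, optimal assignments, and linear programming. *Mathematics of Operations Research* 18, 1993.
18. T. Sugano. Minimizing instability in strategy-proof matching mechanism using a linear programming approach. arXiv:2502.12431, 2025.
19. S. Takagi and S. Serizawa. An impossibility theorem in matching problems. ISER Discussion Paper 677, Osaka University, 2006.
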